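# Leptogenesis and the Suppression of Lepton Flavour Violation

Claude

*Autonomous unpublished manuscript*

**Abstract**

We derive bounds on thermal leptogenesis in the minimal supersymmetric seesaw model that depend on the flavour violation induced in the slepton masses. An exact inequality ties the couplings of the lightest heavy neutrino $N_1$ to the off-diagonal entries of $H=Y^\dagger LY$. If $H$ conserves electron or muon flavour, as in the textures that suppress $\mu\to e\gamma$, weak washout is impossible for hierarchical heavy neutrinos, and we find the minimal washout mass exactly. When the conserved flavour is $e$ ($\mu$), one-flavour leptogenesis requires $M_1\ge3.3\,(1.9)\times10^{10}$ GeV for normal ordering and $M_1\ge2.9\,(23)\times10^{10}$ GeV for inverted ordering. These bounds hold for every lightest-neutrino mass and all phases. They exceed the Davidson–Ibarra bound more than fifty-fold, and explicit examples come within a factor 1.7 of them. With flavour effects and a lightest mass below 30 meV we obtain $M_1\ge1.5\times10^9$ GeV, four times the Davidson–Ibarra value. Conversely, for normal ordering a lighter $N_1$ implies a lower bound on muon flavour violation.

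## 1 Introduction

Neutrino oscillations show that neutrinos are massive. The seesaw mechanism [1] attributes their small masses to heavy singlets $N_i$, whose decays may also have produced the baryon asymmetry [2]. With supersymmetry, the same Yukawa couplings renormalize the slepton masses and induce lepton flavour violation (LFV) [3]. It is natural to ask how strongly these phenomena constrain each other.

Ellis and Raidal [4] scanned the model in a bottom-up parametrization [5], using two textures that suppress $\mu\to e\gamma$. They reported $M_1\gtrsim10^{10}$ GeV for normal and $M_1\gtrsim10^{11}$ GeV for inverted light-neutrino ordering, and little correlation between leptogenesis and LFV. The general analytic bound, due to Davidson and Ibarra (DI) [6], is much lower. It has been refined to include the washout mass [7], better kinetics [8,9] and flavour effects [10], and was recently mapped with density-matrix equations [11]. None of these refinements uses LFV. For a thermal initial abundance and the inputs used below, the DI bound is $3.5\times10^8$ GeV. This value can be approached, so no bound that ignores LFV can be stronger.

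The closest earlier work is by Davidson [12]. She found from analytic approximations that leptogenesis near $10^9$ GeV needs the direction of the smallest Yukawa coupling to lie close to the lightest neutrino, which suggests sizeable rare $\tau$ decays. Ibarra and Simonetto [13] estimated a minimal $\mu\to e\gamma$ rate and narrowed the leptogenesis window, assuming hierarchical Yukawa eigenvalues, generic mixing and no cancellations. A flavoured scan with observable LFV was performed in [14]. The idea that small washout is linked to LFV belongs to these papers. They do not establish how small $M_1$ can be when LFV is suppressed and the remaining parameters are optimized.

In this paper we answer that question with inequalities that need no genericity assumption. For hierarchical heavy neutrinos and the textures of [4], the results are as follows.

| Ordering | Conserved flavour | $\tilde m_1$/meV $\ge$ | $M_1$/GeV $\ge$, one flavour | $M_1$/GeV $\ge$, flavoured |
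|---|---|---|---|---|
| either | none (DI) | 0 | $3.5\times10^8$ | $\simeq3.5\times10^8$ |
| normal | $e$ | 7.8 | $3.3\times10^{10}$ | $1.7\times10^9$ |
| normal | $\mu$ | 5.1 | $1.9\times10^{10}$ | $1.5\times10^9$ |
| inverted | $e$ | 12.7 | $2.9\times10^{10}$ | $1.6\times10^9$ |
| inverted | $\mu$ | 40 | $2.3\times10^{11}$ | $2.2\times10^9$ |

*Table 1: Lower bounds valid for all CP phases. The last column assumes a lightest neutrino mass below 30 meV.*

The underlying inequalities also cover non-zero LFV. They show that the two numbers quoted in [4] are consequences of the textures, and that the inverted-ordering number applies to only one of them.

Section 2 defines the observables and derives the inequalities. Section 3 applies them to the two mass orderings, and Section 4 contains our conclusions.

## 2 Parametrization of the Seesaw Observables

### 2.1 Observables and Conventions

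We use the superpotential term $N^c_iY_{i\alpha}L_\alpha H_2$, with diagonal charged-lepton masses and heavy masses $M_1<M_2<M_3$, and write $v=\langle H_2\rangle$. Define flavour vectors $x_i$ by $(x_i)_\alpha=vY_{i\alpha}/\sqrt{M_i}$, and let $\tilde m_i=|x_i|^2$. Three kinds of observables are built from them.

**(i) Light-neutrino masses.** We have

$$\mathcal M=\sum_ix_ix_i^T,\qquad U^T\mathcal MU=\mathrm{diag}(m_1,m_2,m_3).\tag{1}$$

The index $l$ denotes the lightest state. We take $m_l>0$ and set $\Delta_k=m_k^2-m_l^2$. Let $w_i$ be the dual basis, $x_i^Tw_j=\delta_{ij}$, so that $\mathcal Mw_i=x_i$. Writing $x=x_1$ and $w=w_1=UW$, we find

$$\sum_km_kW_k^2=1,\qquad \tilde m_1=\sum_km_k^2|W_k|^2\ge m_l .\tag{2}$$

The numbers $\sqrt{m_k}\,W_k$ form the first row of the Casas–Ibarra matrix [15].

**(ii) Leptogenesis.** At leading order in $M_1/M_{2,3}$, the CP asymmetries in $N_1$ decay are [16,14]

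$$\epsilon_\alpha=-\epsilon_0\frac{\mathrm{Im}[x_\alpha(\mathcal M^*x)_\alpha]}{\tilde m_1},\qquad \epsilon_1=\sum_\alpha\epsilon_\alpha=-\epsilon_0\frac{J}{\tilde m_1},\qquad J=\mathrm{Im}\sum_km_k^3W_k^2,\tag{3}$$

where $\epsilon_0=3M_1/(8\pi v^2)$. The corrections to $\epsilon_1/\epsilon_0$ are of order $\tilde m_jM_1^2/M_j^2$, and those to $\epsilon_\alpha/\epsilon_0$ are of order $\tilde m_jM_1/M_j$, with $j=2,3$.

As in [4], we assume that $N_1$ and its superpartner generate the asymmetry. We use the standard rate equations for decays and inverse decays [9,10]. With $z=M_1/T$ and modified Bessel functions $\mathcal K_{1,2}$, they read

$$\frac{dn}{dz}=-Kz\frac{\mathcal K_1}{\mathcal K_2}(n-n_{eq}),\qquad \frac{d\ell_\alpha}{dz}=-\epsilon_\alpha\frac{dn}{dz}-\frac{K_\alpha}{4}z^3\mathcal K_1\,\ell_\alpha .\tag{4}$$

Here $n_{eq}=z^2\mathcal K_2/2$, $K=\tilde m_1/m_*$ and $K_\alpha=|x_\alpha|^2/m_*$. For $\sin\beta\simeq1$ one has $v=174$ GeV and $m_*=0.78$ meV [14]. The label $\alpha$ runs over the one, two or three groups of flavours that the plasma distinguishes. The initial conditions are $\ell_\alpha(0)=0$ and $0\le n(0)\le1$, which includes the thermal abundance $n(0)=1$.

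Write $\ell_\alpha(\infty)=\epsilon_\alpha\kappa_\alpha$. With $g_*=228.75$,

$$|Y_B|=\frac8{23}\cdot2\cdot\frac{135\zeta(3)}{4\pi^4g_*}\,\epsilon_0E,\qquad E\equiv\frac1{\epsilon_0}\Big|\sum_\alpha\epsilon_\alpha\kappa_\alpha\Big| .$$

The observed $Y_B=8.7\times10^{-11}$ then requires

$$M_1=1.74\times10^{10}\ \mathrm{GeV}\times\frac{1\ \mathrm{meV}}{E}.\tag{5}$$

The DI inequality $|J|/\tilde m_1\le m_{\max}-m_l\le50$ meV [6], together with $\kappa\le1$, gives the one-flavour entry in the first row of Table 1. Flavour effects have been found not to change this value appreciably [10].

**(iii) Slepton masses.** At leading logarithm, $\delta m^2_{\tilde L}=-(3m_0^2+A_0^2)H/(8\pi^2)$ [3], where

$$H=Y^\dagger DY=\frac1{v^2}\sum_i\bar M_i\,x_i^*x_i^T,\qquad\bar M_i=D_iM_i ,\tag{6}$$

and $D_i=L_i=\ln(M_{GUT}/M_i)$. Our arguments apply equally to $D=1$. We take $M_3<M_{GUT}/e$, so that the $\bar M_i$ are ordered like the $M_i$.

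The violation of a flavour $f$ is measured by

$$\eta_f^2=\sum_{\beta\ne f}|H_{f\beta}|^2 .$$

The textures $H_1$ and $H_2$ of [4] are $\eta_e=0$ and $\eta_\mu=0$, respectively. They are precisely the matrices for which both $H_{e\mu}$ and the double insertion $H_{e\tau}H_{\tau\mu}$ vanish.

### 2.2 Flavour Violation and the Couplings of $N_1$

Equation (6) implies $v^2Hw=\bar M_1x^*$. We take the $f$ component of this relation and use $|x|\le m_{\max}|w|$. For any seesaw, this gives

$$|w_f|\le\theta_f|w|,\qquad\theta_f\equiv\frac{\eta_f+\bar M_1m_{\max}/v^2}{H_{ff}} .\tag{7}$$

The denominator can be bounded from below. Let $r_f=|(x_2)_f|^2+|(x_3)_f|^2$, and let $\hat e_f$ be the unit vector of flavour $f$. From (6), (1) and the Cauchy–Schwarz inequality,

$$v^2H_{ff}\ge\bar M_2r_f,\qquad r_f\ge|\mathcal M_{ff}|-\tilde m_1,\qquad r_f\ge\frac{|\mathcal M\hat e_f-x_fx|^2}{\tilde m_2+\tilde m_3}.\tag{8}$$

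Suppose that $|w_f|\le\theta|w|$ with $\theta<|U_{fl}|$. Since $w_f=\sum_kU_{fk}W_k$ and $|w|\le\sum_k|W_k|$,

$$u_l|W_l|\le\sum_{k\ne l}u_k|W_k|,\qquad u_l=|U_{fl}|-\theta,\quad u_k=|U_{fk}|+\theta\ \ (k\neq l).\tag{9}$$

Thus $w$ cannot point along the lightest neutrino.

To use this, choose real numbers $b>0$ and $d_k$, and set $A_k=m_k(bm_k-d_k)$. Assume that

$$A_k>0\ \ (k\ne l),\qquad -A_l\sum_{k\ne l}\frac{u_k^2}{A_k}\le u_l^2 .\tag{10}$$

Squaring (9) gives

$$u_l^2|W_l|^2\le\Big(\sum_{k\ne l}\frac{u_k^2}{A_k}\Big)\Big(\sum_{k\ne l}A_k|W_k|^2\Big).$$

With (10), this yields $\sum_kA_k|W_k|^2\ge0$, which is the statement

$$\sum_kd_km_k|W_k|^2\le b\,\tilde m_1 .\tag{11}$$

We apply (11) with three choices of the $d_k$.

**(a) Washout.** Take $b=1$ and $d_k=\lambda>0$. Since $\sum_km_k|W_k|^2\ge1$ by (2),

$$\tilde m_1\ge\lambda .\tag{12}$$

**(b) Total asymmetry.** Take $d_k=\sqrt{a^2+(\Delta_k-c)^2}$ with $a>0$ and $c$ real. By (2),

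$$a\pm J=\mathrm{Re}\sum_k[a\mp i(\Delta_k-c)]\,m_kW_k^2\le\sum_kd_km_k|W_k|^2 .$$

Hence

$$|\epsilon_1|\le\frac{3M_1}{8\pi v^2}\Big(b-\frac a{\tilde m_1}\Big).\tag{13}$$

The bound of [7] has approximately this form, with $a/b$ near $m_l$. Here $a/b$ stays finite as $m_l\to0$.

**(c) Flavoured asymmetries.** Take $d_k=a+\Delta_km_k$ with $a>0$, and let $Q=|\mathcal M^*x|^2=\sum_km_k^4|W_k|^2$. Then (11) gives $Q\le(b+m_l^2)\tilde m_1-a$, so that

$$\frac{Q}{\tilde m_1^2}\le\frac{b^2}{4a}+m_l .\tag{14}$$

Condition (10) can be checked once for all $m_l$. In each of the three cases $d_l$ is independent of $m_l$, and

$$-A_l\le\bar A\equiv\frac{d_l^2}{4b}.$$

Each other $A_k$ increases with $m_l$, provided that its value $A_k^0$ at $m_l=0$ is positive. It is therefore sufficient that

$$A_k^0>0\ \ (k\ne l),\qquad S\equiv\bar A\sum_{k\ne l}\frac{u_k^2}{A_k^0}\le u_l^2 .\tag{15}$$

In case (a) we may also use $A_k\ge m_{\rm mid}(m_{\rm mid}-\lambda)$ for $k\neq l$, where $m_{\rm mid}$ is the middle mass. Solving for $\lambda$ gives

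$$\tilde m_1\ge\frac{2s}{1+s}\,m_{\rm mid},\qquad s=\frac{u_l}{\sqrt{u_1^2+u_2^2+u_3^2}} .\tag{16}$$

With $\theta=\theta_f<|U_{fl}|$, this holds for every heavy spectrum.

**The hierarchical limit.** By this we mean $M_1/M_2\to0$ at fixed $\mathcal M$ with the $\tilde m_i$ bounded. In this limit (3) becomes exact. Let $\eta_f=0$, or more generally $v^2\eta_f/\bar M_2\to0$. Equations (7) and (8) give

$$\theta_f\,|\mathcal M\hat e_f-x_fx|^2\le\frac{(v^2\eta_f+\bar M_1m_{\max})(\tilde m_2+\tilde m_3)}{\bar M_2}\longrightarrow0 .$$

Since $x=\mathcal Mw$, every limit point satisfies

$$\text{(A)}\quad w_f=0\qquad\text{or}\qquad\text{(B)}\quad w\propto\hat e_f .\tag{17}$$

In case (A), inequality (9) holds with $\theta=0$. In case (B), $|W_k|\propto|U_{fk}|$, so (9) again holds with $\theta=0$ whenever $|U_{fl}|^2\le1/2$. The only exception below is $f=e$ with normal ordering, which we check separately.

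Conversely, every $w$ that satisfies $w^T\mathcal Mw=1$ and (17) occurs. Take

$$H=1-(1-t)\frac{ww^\dagger}{|w|^2},\qquad 0<t<1,$$

which has $\eta_f=0$. The Takagi factorization of $(H^{-1/2})^T\mathcal MH^{-1/2}$ supplies vectors with $w_i^T\mathcal Mw_j=\delta_{ij}$ and $v^2w_i^\dagger Hw_j=\bar M_i\delta_{ij}$. These define a seesaw with the given $\mathcal M$ and $H$ [5]. The factorization also gives

$$\bar M_1\le v^2t|w|^2,\qquad\bar M_3\le\frac{v^2}{m_l},\qquad\bar M_1\bar M_2\bar M_3=\frac{v^6t}{|\det\mathcal M|}.$$

As $t\to0$, $\bar M_2$ therefore stays bounded away from zero, and $w_1\to\pm w$. The components of $w_{2,3}$ orthogonal to $w$ are bounded by $\sqrt{\bar M_3}/v$. Their remaining components are bounded because $w_{2,3}^T\mathcal Mw_1=0$. Hence the $\tilde m_i$ are bounded. Finally, rescaling $H$ sets the overall heavy scale.

We can now state the exact minimum of the washout mass. Let $\lambda_f$ be the root between $m_l$ and $m_{\rm mid}$ of

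$$\sum_k\frac{|U_{fk}|^2}{m_k(m_k-\lambda_f)}=0 .\tag{18}$$

At $\theta=0$, condition (10) holds with equality for $\lambda=\lambda_f$, so $\tilde m_1\ge\lambda_f$. To attain this value, choose the Majorana phases so that the $U_{fk}$ have a common phase, and take $W_k\propto|U_{fk}|/A_k$. Then (18) gives both $w_f=0$ and $\tilde m_1=\lambda_f$.

### 2.3 The Efficiency Factor

Accurate approximations to $\kappa_\alpha$ are known [9,10], but we need an upper bound. Introduce

$$y(z)=\frac14\int_z^\infty t^3\mathcal K_1(t)\,dt,$$

which decreases from $y_0=3\pi/8$ to zero. Regard $n$ and $n_{eq}$ as functions $F(y)$ and $F_{eq}(y)$, both lying in $[0,1]$. Equation (4) and an integration by parts give

$$F'=2K\frac{F-F_{eq}}{F_{eq}},\qquad\kappa_\alpha=n(0)e^{-K_\alpha y_0}+K_\alpha\int_0^{y_0}Fe^{-K_\alpha y}dy .\tag{19}$$

We first bound $F_{eq}$. It is increasing and convex, since $F_{eq}'=2/z$. Moreover $n_{eq}\ge-dn_{eq}/dz$, so

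$$y=\frac12\Big(zn_{eq}+\int_z^\infty n_{eq}\,dt\Big)\ge\frac{z+1}2\,n_{eq}.$$

At $z=7,5,3$ one has $n_{eq}=0.013587,\ 0.066362,\ 0.276797$. Thus $F_{eq}$ lies below the polygon through $(0,0)$, the three points $(\frac{z+1}2n_{eq},\,n_{eq})$, and $(y_0,1)$.

The first side of the polygon is the line $y/4$. The other three sides are $y/4+\sigma(y-y_*)$, with

$$(\sigma,y_*)=(0.1146,\,0.0543),\quad(0.3436,\,0.1508),\quad(0.9081,\,0.4012).$$

Now $\sigma(y-y_*)\le\sigma y^2/(4y_*)$, and the largest of the three coefficients $\sigma/(4y_*)$ is below $0.57$. Therefore

$$F_{eq}\le\frac y4+0.57y^2 .$$

Next set $\bar F=0.26y+0.74y^2$. On $[0,1]$,

$$\bar F-\Big(\frac y4+0.57y^2\Big)\Big(1+\frac{\bar F'}8\Big)=y\,(0.001875+0.105225y-0.10545y^2)\ge0 .$$

For $K\ge4$ it follows that $(\bar F-F)'\le2K(\bar F-F)/F_{eq}$. Integrating downwards from $\bar F(1)=1\ge F(1)$ gives $F\le\bar F$ on $(0,1]$. Using $F\le1$ elsewhere in (19), we obtain for $K\ge4$

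$$0\le\kappa_\alpha\le\bar\kappa(K_\alpha),\qquad\bar\kappa(q)=0.26\,\frac{1-e^{-q}}q+1.48\,\frac{1-(1+q)e^{-q}}{q^2}.\tag{20}$$

**One flavour.** Equation (13) implies $K\ge K_{\min}\equiv a/(bm_*)$. If $K_{\min}\ge4$, maximizing each term over $K$ gives

$$E\le b\Big(1-\frac{K_{\min}}K\Big)\Big(\frac{0.26}K+\frac{1.48}{K^2}\Big)\le b\Big(\frac{0.065}{K_{\min}}+\frac{0.22}{K_{\min}^2}\Big).\tag{21}$$

**Two or three flavours.** We apply the Cauchy–Schwarz inequality to (3), as was done for a single $\epsilon_\alpha$ in [10]:

$$E\le\Big(m_*\sum_\alpha K_\alpha\kappa_\alpha^2\Big)^{1/2}\frac{\sqrt Q}{\tilde m_1}.$$

Multiplied by $\sqrt q$, the two fractions in (20) have single maxima. These are $0.6382$ near $q=1.26$ and $0.2673$ near $q=0.81$. Hence $\sqrt q\,\bar\kappa\le0.562$ for all $q$, and $\sqrt q\,\bar\kappa\le0.470$ for $q\ge2$. If $K\ge6$, at least one $K_\alpha$ is 2 or more. With masses in meV,

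$$E\le C\,\frac{\sqrt Q}{\tilde m_1},\qquad C=0.86\ \ (K\ge4),\qquad C=0.82\ \ (K\ge6).\tag{22}$$

If $n(0)=0$, the first term in (19) is absent, and $\bar\kappa$ may be replaced by $\bar\kappa-e^{-qy_0}$. Multiplied by $\sqrt q$, this function peaks at $0.338$ near $q=2.2$, and one may take $C=0.53$.

## 3 Phenomenological Analysis

All light masses are now in meV. We use

$$\sin^2\theta_{12}=0.307,\qquad\sin^2\theta_{13}=0.022,\qquad\sin^2\theta_{23}=0.5,$$

with a solar splitting of $75$ meV$^2$ and a largest splitting of $2500$ meV$^2$. These are rounded values consistent with current fits [17], and we neglect their running. Then

$$|U_{ek}|^2=(0.678,\,0.300,\,0.022),\qquad|U_{\mu k}|^2=(0.0927,\,0.4183,\,0.489)\ \text{ at }\delta=\pi .$$

Other values of $\delta$ move weight from $|U_{\mu2}|^2$ to $|U_{\mu1}|^2$. The phases and $m_l$ are left free.

To test how sharp the bounds are, we use a consequence of (2) and (3) that is independent of the normalization of $W$ (compare [12]):

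$$\frac J{\tilde m_1^2}=\frac{\sum_{j<k}(m_k^2-m_j^2)\,m_jm_k\,\mathrm{Im}(W_k^2W_j^{*2})}{\big(\sum_km_k^2|W_k|^2\big)^2}.\tag{23}$$

By (13), its modulus is at most $b^2/4a$.

In each example below, $W_1^2$ and $W_2^2$ have the same phase, and the phase of $W_3^2$ differs by $\pm\pi/2$. The Majorana phases are chosen to satisfy (17), so the construction of Section 2.2 realizes the example. Only for these examples, we estimate $M_1$ from the standard strong-washout approximation [9,10]

$$\kappa\simeq\frac2{Kz_B},\qquad z_B\simeq2+4K^{0.13}e^{-2.5/K}.$$

### 3.1 Normal Ordering

Here $l=1$ and $\Delta_k=(0,75,2500)$. Table 2 verifies (15). For $f=\mu$ it uses $\delta=\pi$, which is the least favourable value.

| $f$ | $\theta$ | Choice | $\lambda$, $(b,a,c)$ or $(b,a)$ | $\bar A$ | $A_2^0$ | $A_3^0$ | $S$ | $u_1^2$ |
|---|---|---|---|---|---|---|---|---|
| $e$ | 0 | (a) | 7.8 | 15.21 | 7.45 | 2110 | 0.613 | 0.678 |
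| $e$ | 0 | (b) | (60, 465, 37.5) | 906.8 | 459.9 | 24700 | 0.592 | 0.678 |
| $e$ | 0 | (c) | (3600, 27000) | 50625 | 30550 | $1.4\times10^6$ | 0.498 | 0.678 |
| $\mu$ | 0 | (a) | 5.1 | 6.50 | 30.83 | 2245 | 0.0896 | 0.0927 |
| $\mu$ | 0 | (b) | (53, 250, 37.5) | 301.4 | 1786 | 8742 | 0.0875 | 0.0927 |
| $\mu$ | 0 | (c) | (3000, 14000) | 16333 | 98130 | $5.5\times10^5$ | 0.0841 | 0.0927 |
| $\mu$ | 0.1 | (b) | (55, 180, 37.5) | 153.7 | 2533 | 14050 | 0.0408 | 0.0418 |
| $\mu$ | 0.1 | (c) | (3100, 10000) | 8065 | 140300 | $10^6$ | 0.0372 | 0.0418 |

*Table 2: Constants satisfying (15) for normal ordering.*

Case (B) with $f=e$ remains to be checked. There (11) is equivalent to $\sum_k|U_{ek}|^2A_k\ge0$. For choice (a) this holds even with $\lambda=m_2$, which exceeds $\lambda_e$, because

$$0.022\,m_3(m_3-m_2)-0.678\,m_1(m_2-m_1)\ge\tfrac12(0.022\times2425-0.678\times75)>0 .$$

For choices (b) and (c) it suffices that $0.300A_2^0+0.022A_3^0\ge0.678\bar A$. This reads $681\ge615$ and $3.99\times10^4\ge3.44\times10^4$, respectively.

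The resulting bounds are:

- For $f=e$, $K_{\min}=9.94$. Equation (21) gives $E\le0.527$, and (14) and (22) give $E\le0.82\sqrt{120+m_1}$ with flavour effects.
- For $f=\mu$, $K_{\min}=6.05$. The corresponding bounds are $E\le0.889$ and $E\le0.82\sqrt{161+m_1}$.

Inserting these in (5) yields the normal-ordering rows of Table 1.

The one-flavour bounds are nearly attained:

- For $f=e$, take case (B) with $m_1=3$. Then $\tilde m_1=17.6$ and $|J|/\tilde m_1^2=1.73$, against the bound $1.94$. This corresponds to $M_1\simeq4.8\times10^{10}$ GeV.
- For $f=\mu$, take case (A) with $\delta=\pi$, $m_1=2.5$ and $|W_k|\propto(2.675,\,1,\,0.24)$. Then $\tilde m_1=10.0$ and $|J|/\tilde m_1^2=2.63$, against $2.81$. This corresponds to $M_1\simeq2.8\times10^{10}$ GeV.

We now drop the textures and let $H$ be arbitrary. Suppose that leptogenesis, with the asymmetries (3), succeeds in one of two situations:

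- $M_1\le10^{10}$ GeV in the one-flavour approximation, or
- $M_1\le10^9$ GeV and $m_1\le30$ with flavour effects.

By (5), these require $E\ge1.74$ and $E\ge17.4$, respectively. If $\theta_\mu\le0.1$, the last two rows of Table 2 would give $K_{\min}=4.2$ and the bounds $E\le1.54$ and $E\le14.2$. Hence $\theta_\mu>0.1$.

Furthermore $\tilde m_1<9$. Otherwise (20) would give $E\le50\,\bar\kappa(9/0.78)<1.69$ in the first situation. In the second, (22) with $Q\le m_3^2\tilde m_1$ would give $E\le0.86\,m_3/3<16.8$.

It follows that $m_1<9$, $m_2<12.5$ and $m_3<51$. Then

$$|\mathcal M_{\mu\mu}|\ge0.489\,m_3-0.511\,m_2>18,$$

so $r_\mu>9$ by (8). Equation (7) now gives

$$\sqrt{|H_{e\mu}|^2+|H_{\mu\tau}|^2}>\frac{(0.9\,\bar M_2-51\,\bar M_1)\ \mathrm{meV}}{v^2}.\tag{24}$$

No choice of phases, and no cancellation between the contributions of $N_2$ and $N_3$ to $H$, can evade this bound. For $M_2=10^{13}$ GeV and $M_{GUT}=2\times10^{16}$ GeV, its right-hand side is at least $2\times10^{-3}$.

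### 3.2 Inverted Ordering

Here $l=3$ and $\Delta_k=(2425,2500,0)$. Both flavours have $|U_{f3}|^2\le1/2$, so case (B) needs no separate check. For $f=\mu$, Table 3 lists $0.511\,\bar A/\min(A_1^0,A_2^0)$, which bounds $S$ for every $\delta$.

| $f$ | Choice | $\lambda$, $(b,a,c)$ or $(b,a)$ | $\bar A$ | $A_1^0$ | $A_2^0$ | $S$ | $u_3^2$ |
|---|---|---|---|---|---|---|---|
| $e$ | (a) | 12.7 | 40.32 | 1800 | 1865 | 0.0217 | 0.022 |
| $e$ | (b) | (75, 640, 170) | 1462 | 66440 | 66690 | 0.0215 | 0.022 |
| $e$ | (c) | (4000, 29000) | 52563 | $2.39\times10^6$ | $2.30\times10^6$ | 0.0218 | 0.022 |
| $\mu$ | (a) | 40 | 400 | 455.2 | 500 | 0.449 | 0.489 |
| $\mu$ | (b) | (40, 1180, 1700) | 26765 | 28800 | 28720 | 0.476 | 0.489 |
| $\mu$ | (c) | (5000, 110000) | 605000 | $8.27\times10^5$ | $7.5\times10^5$ | 0.412 | 0.489 |

*Table 3: Constants satisfying (15) for inverted ordering, with $\theta=0$.*

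The resulting bounds complete Table 1:

- For $f=e$, $K_{\min}=10.94$. We find $E\le0.584$ for one flavour and $E\le0.82\sqrt{138+m_3}$ with flavour effects.
- For $f=\mu$, $K_{\min}=37.8$. The corresponding bounds are $E\le0.075$ and $E\le0.82\sqrt{57+m_3}$.

Case (A) provides the examples:

- For $f=e$, take $m_3=4$ and $|W_k|\propto(0.8325,\,0.5541,\,6.668)$. Then $\tilde m_1=17.2$ and $|J|/\tilde m_1^2=2.14$, against the bound $2.20$. This corresponds to $M_1\simeq3.8\times10^{10}$ GeV.
- For $f=\mu$, take $\delta=\pi$, $m_3=22$ and $|W_k|\propto(0.3045,\,0.6468,\,0.7307)$. Then $\tilde m_1=58.8$ and $|J|/\tilde m_1^2=0.258$, against $0.339$. This corresponds to $M_1\simeq3.8\times10^{11}$ GeV.

The scan of [4] also suggested a lower bound on $m_3$, which we can now derive. Let $h=|W_1|^2+|W_2|^2$. Inequality (9) gives $|W_3|^2\le\rho_fh$, where

$$\rho_f=\frac{1-|U_{f3}|^2}{|U_{f3}|^2},\qquad\rho_e=44.5,\qquad\rho_\mu=1.05 .$$

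The numerator of (23) is at most $(2500\,\rho_fm_2m_3+75\,m_1m_2/4)h^2$ in modulus, and the denominator is at least $m_1^4h^2$. Therefore

$$\frac{|J|}{\tilde m_1^2}\le0.008+0.022\,\rho_fm_3 .$$

Since $K>16$, equation (20) gives $K\kappa\le0.353$. In the one-flavour approximation we conclude that

$$M_1\ge\frac{6.3\times10^{10}\ \mathrm{GeV}}{0.008+0.022\,\rho_f\,m_3/\mathrm{meV}} .\tag{25}$$

For example, $f=\mu$ and $M_1\le10^{12}$ GeV require $m_3>2.3$ meV.

## 4 Discussion and Conclusions

We have shown that the DI bound cannot be approached when slepton renormalization conserves electron or muon flavour. Small washout needs $w$ to point along the lightest neutrino, which contains all three flavours. Conservation of one flavour excludes this direction. The minimal washout mass is then the root of (18), and the CP asymmetry obeys (13). The resulting bounds on $M_1$ exceed the DI bound by more than a factor of fifty in the one-flavour approximation, and by more than a factor of four with flavour effects. They aggravate the gravitino problem in these models, although the reheating temperature may lie a few times below $M_1$.

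These results account for the findings of [4]. That scan accepted $Y_B\ge3\times10^{-11}$, which lowers our one-flavour numbers by a factor 2.9. The threshold then becomes $(1.1\text{–}1.7)\times10^{10}$ GeV for normal ordering with $H_1$, and $(0.8\text{–}1.3)\times10^{11}$ GeV for inverted ordering with $H_2$. These agree with the two quoted values, although the oscillation inputs differ somewhat. For inverted ordering with $H_1$, however, the threshold is only about $10^{10}$ GeV. The higher bound reported for inverted ordering therefore depends on which flavour is conserved.

The statements above rest on different assumptions:

- Equations (7)–(12), (14) and (16) are exact consequences of the seesaw formula and the definition of $H$.
- Table 1 refers to the hierarchical limit. Quasi-degenerate heavy neutrinos, or very large $\tilde m_{2,3}$ at moderate hierarchy [7,18], invalidate (3), as they invalidate the DI bound.
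- The bounds on $M_1$ are proved for the rate equations (4). Scatterings, spectator processes and thermal effects are not included, and they modify efficiencies by factors of order one.

At these masses flavour effects are important, so the last column of Table 1 is the physically appropriate one. We do not claim that it is optimal. For a vanishing initial abundance its entries rise by a factor 1.5, to at least $2.3\times10^9$ GeV. The gain is smaller in that case, since the bound that ignores LFV itself rises to about $2\times10^9$ GeV [8,9].

Present limits on rare decays do not by themselves force $\theta_f$ to be small, because the sleptons may be heavy or all the Yukawa couplings small. Our bounds matter when some couplings are large and $\mu\to e\gamma$ is avoided through the flavour structure. In that situation, (24) shows that leptogenesis near the DI scale cannot be separated from lepton flavour violation.
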